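\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathtt{A}}
\newcommand{\C}{\mathtt{C}}
\newcommand{\shent}{\mathrm{H}}
\newcommand{\sym}{\operatorname{sym}}

\begin{document}
\title{A short proof that bounded orbit-equivalence preserves the $f$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bowen and Lin showed that boundedly orbit-equivalent actions of a free group have the same $f$-invariant. We deduce this from one inequality between Shannon entropies, which is proved by injecting one finite set into another.
\end{abstract}

\tableofcontents

\section{Introduction}

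This note gives a short proof of the theorem of Bowen and Lin \cite{BL} that the $f$-invariant, an entropy for actions of free groups, is preserved by bounded orbit-equivalence. We first recall the definitions and then compare the two proofs.

\subsection{Notation}

Let $G$ be the free group on a set $S$ of $r$ elements, where $1\le r<\infty$. Put $S^{\pm}=S\cup S^{-1}$, and write $e$ for the identity and $|g|$ for word length. A {\bf pmp action} $T=(T^g)_{g\in G}$ is an action of $G$ by measure-preserving transformations of a standard probability space $(X,\mu)$.

An {\bf observable} is a measurable map $\phi$ from $X$ to a countable set $\A$. It is {\bf finite} if $\A$ is finite. It {\bf refines} another observable $\psi$ if $\psi$ is a function of $\phi$. The {\bf join} $\phi\vee\psi$ is the observable $x\mapsto(\phi(x),\psi(x))$. The {\bf Shannon entropy} of a probability vector $p$ is $\shent(p)=-\sum_i p_i\log p_i$, and $\shent(\phi)$ denotes the entropy of the law of $\phi$.

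\subsection{Bounded orbit-equivalence}

Two essentially free pmp actions $T,U$ of $G$ are {\bf orbit-equivalent} if some isomorphism of their probability spaces takes almost every $T$-orbit onto a $U$-orbit. Using it to identify the two spaces, we obtain {\bf cocycles} $\alpha,\beta:G\times X\to G$ characterized by
\[
T^gx=U^{\alpha(g,x)}x,\qquad U^gx=T^{\beta(g,x)}x .
\]
The orbit-equivalence is {\bf bounded} if $|\alpha(g,\cdot)|$ and $|\beta(g,\cdot)|$ are essentially bounded for each $g\in G$.

\subsection{The $f$-invariant}

For an observable $\phi$ with $\shent(\phi)<\infty$ and an integer $m\ge0$, let $\phi^{T,m}(x)=(\phi(T^gx))_{|g|\le m}$. Set
\begin{align*}
F(T,\phi)&=(1-2r)\shent(\phi)+\sum_{s\in S}\shent(\phi\vee\phi\circ T^s),\\
f(T,\phi)&=\inf_{m\ge0}F(T,\phi^{T,m}).
\end{align*}
Call $\phi$ {\bf $T$-generating} if the maps $\phi\circ T^g$, $g\in G$, generate the sigma-algebra of $X$ modulo null sets. Bowen proved that $f(T,\phi)$ has the same value for all $T$-generating observables $\phi$ of finite entropy \cite{Bo1,Bo2}. If such an observable exists, the action is called {\bf finitely generated}, and the common value $f(T)\in[-\infty,\infty)$ is its {\bf $f$-invariant}. This fact is needed to state the theorem, and it is the only result about $f$ that we use.

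\begin{thm}[Bowen--Lin \cite{BL}]\label{T:main}
Let $T$ and $U$ be essentially free, finitely generated pmp actions of $G$. If there is a bounded orbit-equivalence between them, then $f(T)=f(U)$.
\end{thm}

\begin{remark}
The actions need not be ergodic, the generating observables may take infinitely many values, and the value $-\infty$ is allowed.
\end{remark}

\subsection{Related literature}

Orbit-equivalence alone does not preserve entropy. This follows for $\mathbb Z$ from Dye's theorem \cite{Dye}, and for all free groups from Bowen's theorem that their nontrivial Bernoulli shifts are orbit-equivalent \cite{Bo4}. Austin \cite{Aus} showed that integrable orbit-equivalence preserves the entropy of actions of finitely generated amenable groups. Kerr and Li \cite{KL} obtained invariance results for sofic entropy when the cocycles have finite Shannon entropy. Joseph \cite{Jos} applies Theorem \ref{T:main} to isometric orbit-equivalence. We know of no earlier proof of the theorem other than the one in \cite{BL}.

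Our argument borrows from two papers. Weights, and the count in Lemma \ref{L:count}, come from Bowen \cite[\S2]{Bo3}. The idea of rearranging a finite action along the cocycle, and of undoing this with the inverse cocycle, is due to Bowen and Lin \cite[\S\S5.1--5.2]{BL}. Rational approximation of weights with prescribed zeros, and the observation in Claim \ref{C:local} below, also appear in \cite[\S2.2]{BL}. Everything we need from these sources is proved here.

\subsection{Outline of the proof and paper}

The proof in \cite{BL} starts from the formula of \cite{Bo3} expressing $f$ as a growth rate of approximate periodic points, and it has two main steps. One shows, by Markov approximation and semicontinuity, that it is enough to count periodic points inside a subshift of finite type \cite[Theorem 2.1]{BL}. The other shows that the bijections of $G$ fixing $e$ and having a given bi-Lipschitz bound form such a subshift \cite[Theorem 5.2]{BL}.

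We need neither step, nor the formula for $f$. Instead we compare the two functions $F$ directly. If $\rho$ bounds the cocycles on the generators and $\phi$ determines their values there, we show that
\[
F(T,\phi^{T,\rho^2})\le F(U,\phi).
\]
The left side is approximated by the growth rate of the number of labelled finite actions with exactly prescribed edge frequencies. These can be rearranged injectively into labelled finite actions whose edge frequencies approximate those on the right side.

Two observations keep this short. First, the rearrangement needs only two identities, and each involves a bounded neighborhood of a single vertex. Every such neighborhood copies a neighborhood of an actual point of $X$, where the identities are already known. Second, the new edge frequencies are an exact linear function of the old ones. So there are no error terms, and no measures on shift spaces have to be constructed.

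The count is done in \S\ref{S:weights}, and \S\ref{S:hyp} fixes notation. In \S\ref{S:rearrange} we prove the inequality and deduce Theorem \ref{T:main}.

\section{Weights and finite actions}\label{S:weights}

\begin{defn}
A {\bf weight} on a finite set $\C$ is a family $W=(W_s)_{s\in S}$ of probability vectors on $\C\times\C$ whose $2r$ marginals all equal one vector $\overline W$. It is {\bf rational} if all its entries are rational. Define
\[
F(W)=(1-2r)\shent(\overline W)+\sum_{s\in S}\shent(W_s).
\]
This is a continuous function of $W$.
\end{defn}

If $T$ is a pmp action and $\theta:X\to\C$ is an observable, the laws of $\theta\vee\theta\circ T^s$, $s\in S$, form a weight $W$. We call it the {\bf weight of $(T,\theta)$}. It satisfies $F(W)=F(T,\theta)$.

This applies in particular to actions on $[n]=\{1,\dots,n\}$ with the uniform measure. Let $\Omega_n(W)$ be the set of all pairs $(\sigma,\xi)$ of weight $W$, where $\sigma:G\to\sym(n)$ is a homomorphism and $\xi:[n]\to\C$ is a map.

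\begin{lem}\label{L:count}
Let $W$ be a rational weight, and let $n$ range over the multiples of a common denominator of its entries. Then $\Omega_n(W)$ is nonempty, and
\[
\lim_{n\to\infty}\frac1n\log\frac{|\Omega_n(W)|}{n!^{\,r}}=F(W).
\]
\end{lem}

\begin{proof}
For a probability vector $p$ with $np$ integral, the number of maps on $[n]$ with law $p$ is $M(p)=n!/\prod_i(np_i)!$. By Stirling's formula, $\log M(p)=n\shent(p)+o(n)$.

There are $M(\overline W)$ choices for $\xi$. Fix one, and fix $s\in S$. By symmetry among the choices of $\xi$, there are $M(W_s)/M(\overline W)$ maps $\xi'$ such that $\xi\vee\xi'$ has law $W_s$. Each such $\xi'$ has law $\overline W$, so it equals $\xi\circ\sigma(s)$ for exactly $n!/M(\overline W)$ choices of the permutation $\sigma(s)$. Since $G$ is free, these permutations can be chosen independently for the different $s\in S$. Hence
\[
|\Omega_n(W)|=n!^{\,r}\,M(\overline W)^{1-2r}\prod_{s\in S}M(W_s),
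\]
and the lemma follows.
\end{proof}

\begin{lem}\label{L:rational}
Every weight $W$ is a limit of rational weights that vanish wherever $W$ does.
\end{lem}

\begin{proof}
Having total mass one, having equal marginals, and vanishing wherever $W$ does are linear conditions with integer coefficients. By Gaussian elimination, the rational solutions are dense among the real ones. A solution close enough to $W$ is positive wherever $W$ is positive, so it is a weight.
\end{proof}

\section{Standard hypotheses and notation}\label{S:hyp}

From now on, $T$ and $U$ are essentially free pmp actions of $G$ on $(X,\mu)$ with the same orbits, and their cocycles are bounded. After removing a null set invariant under both actions, we may assume that both are free and have the same orbits at every point, and that for some integer $\rho\ge1$,
\[
|\alpha(s,x)|\le\rho,\quad|\beta(s,x)|\le\rho\qquad(s\in S^\pm,\ x\in X).
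\]
Because $T$ is free,
\begin{equation}\label{E:cocycle}
\beta(gh,x)=\beta(g,U^hx)\beta(h,x),\qquad\beta(\alpha(g,x),x)=g .
\end{equation}
In particular $\beta(e,x)=e$ and $|\beta(h,x)|\le\rho|h|$. Finally, define the finite observable
\[
\kappa(x)=\big(\alpha(s,x),\beta(s,x)\big)_{s\in S^\pm}.
\]

\section{An inequality for bounded orbit-equivalences}\label{S:rearrange}

\begin{thm}\label{T:ineq}
If an observable $\phi:X\to\A$ has finite entropy and refines $\kappa$, then
\[
F(T,\phi^{T,\rho^2})\le F(U,\phi).
\]
\end{thm}

\subsection{Rearranging finite actions}

\begin{proof}[Proof of Theorem \ref{T:ineq} when $\phi$ is finite]
Since $\phi$ refines $\kappa$, for each $s\in S^\pm$ there are maps $a_s,b_s:\A\to\{g\in G:|g|\le\rho\}$ with
\[
\alpha(s,x)=a_s(\phi(x)),\qquad\beta(s,x)=b_s(\phi(x)).
\]
Let $\theta=\phi^{T,\rho^2}$. It takes values in the finite set $\C$ of tuples $c=(c_g)_{|g|\le\rho^2}$ with entries in $\A$. Let $W$ be the weight of $(T,\theta)$, and let $V$ be a rational weight on $\C$ that vanishes wherever $W$ does.

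Take $(\sigma,\xi)\in\Omega_n(V)$, and define $\psi:[n]\to\A$ by $\psi(v)=\xi(v)_e$. We first check that every vertex looks locally like a point of $X$.

\begin{claim}\label{C:local}
For each $v\in[n]$ there is a point $x_v\in X$ such that
\begin{equation}\label{E:local}
\psi(\sigma(g)v)=\xi(v)_g=\phi(T^gx_v)\qquad\text{whenever }|g|\le\rho^2 .
\end{equation}
\end{claim}

\begin{proof}[Proof of Claim \ref{C:local}]
For $v\in[n]$ and $s\in S$, the pair $(\xi(v),\xi(\sigma(s)v))$ has positive mass under $V_s$, and hence under $W_s$. So it equals $(\theta(x),\theta(T^sx))$ for some $x\in X$. Reading these pairs backwards gives the same conclusion for $s\in S^{-1}$. In particular $\xi(v)=\theta(x_v)$ for some $x_v$, which is the second equality in \eqref{E:local}.

Since $\theta(x)_{gs}=\theta(T^sx)_g$, we also have $\xi(v)_{gs}=\xi(\sigma(s)v)_g$ for all $v\in[n]$, $s\in S^\pm$ and $|g|<\rho^2$. The first equality follows by induction on $|g|$.
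\end{proof}

Now imitate the formula $U^sx=T^{\beta(s,x)}x$. For $s\in S^\pm$, define $\tau_s:[n]\to[n]$ by
\[
\tau_s(v)=\sigma\big(b_s(\psi(v))\big)v .
\]

\begin{claim}\label{C:words}
If $v\in[n]$, $0\le k\le\rho+1$ and $t_1,\dots,t_k\in S^\pm$, then
\[
\tau_{t_k}\circ\cdots\circ\tau_{t_1}(v)=\sigma\big(\beta(t_k\cdots t_1,x_v)\big)v .
\]
\end{claim}

\begin{proof}[Proof of Claim \ref{C:words}]
We induct on $k$, the case $k=0$ being trivial. Put $h=t_{k-1}\cdots t_1$ and $g=\beta(h,x_v)$. By induction, the first $k-1$ maps take $v$ to $\sigma(g)v$. As $|g|\le\rho(k-1)\le\rho^2$, Claim \ref{C:local} gives
\[
\psi(\sigma(g)v)=\phi(T^gx_v)=\phi(U^hx_v).
\]
Therefore, by \eqref{E:cocycle},
\[
\tau_{t_k}(\sigma(g)v)=\sigma\big(\beta(t_k,U^hx_v)\,g\big)v=\sigma\big(\beta(t_kh,x_v)\big)v .\qedhere
\]
\end{proof}

We apply Claim \ref{C:words} to two words. The word $s^{-1}s$ shows that $\tau_{s^{-1}}\circ\tau_s$ is the identity for every $s\in S^\pm$. Since $G$ is free, there is a homomorphism $\tau:G\to\sym(n)$ with $\tau(s)=\tau_s$ for all $s\in S^\pm$. Next take the reduced word for $\alpha(s,x_v)=a_s(\psi(v))$, which has length at most $\rho$. Together with \eqref{E:cocycle}, it gives
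\[
\tau\big(a_s(\psi(v))\big)v=\sigma\big(\beta(\alpha(s,x_v),x_v)\big)v=\sigma(s)v .
\]
So $(\tau,\psi)$ determines $\sigma$. It then determines $\xi$ as well, by the first equality in \eqref{E:local}. Thus the map $(\sigma,\xi)\mapsto(\tau,\psi)$ is injective.

It remains to find the weight of $(\tau,\psi)$. For $s\in S$, define $\pi_s:\C\to\A\times\A$ by $\pi_s(c)=(c_e,c_{b_s(c_e)})$. By \eqref{E:local} and the definitions,
\[
\pi_s(\xi(v))=\big(\psi(v),\psi(\tau(s)v)\big),\qquad
\pi_s(\theta(x))=\big(\phi(x),\phi(U^sx)\big).
\]
The first identity says that $(\tau,\psi)$ has weight
\[
\Pi V:=\big((\pi_s)_*\overline V\big)_{s\in S},
\]
which depends only on $V$, and does so linearly. The second says that $\Pi W$, defined by the same formula, is the weight of $(U,\phi)$.

Let $n$ range over the multiples of a common denominator of $V$. Then $\Omega_n(V)$ is nonempty, so $\Pi V$ is indeed a weight, and $n\,\Pi V$ is integral. We have injected $\Omega_n(V)$ into $\Omega_n(\Pi V)$, so Lemma \ref{L:count} yields
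\[
F(V)\le F(\Pi V).
\]
Now let $V$ tend to $W$, as Lemma \ref{L:rational} permits. By continuity,
\[
F(T,\theta)=F(W)\le F(\Pi W)=F(U,\phi).\qedhere
\]
\end{proof}

\subsection{Countable alphabets}

\begin{proof}[Proof of Theorem \ref{T:ineq} in general]
We may take $\A=\{1,2,\dots\}$. Let $\phi_j=\kappa\vee\min(\phi,j)$. This observable is finite, refines $\kappa$, and is refined by $\phi$. Moreover $\shent(\phi_j)\to\shent(\phi)<\infty$, so the conditional entropy $\shent(\phi\mid\phi_j)$ tends to $0$.

Each entropy appearing in the desired inequality has the form $\shent(\bigvee_{i=1}^l\phi\circ R_i)$, where the $R_i$ are measure-preserving. Replacing $\phi$ by $\phi_j$ changes it by at most $l\,\shent(\phi\mid\phi_j)$. So the inequality for $\phi$ is the limit of the inequalities for $\phi_j$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

\begin{proof}
We may assume the hypotheses of \S\ref{S:hyp}. Let $\gamma$ be the join of $\kappa$, a $T$-generating observable of finite entropy, and a $U$-generating observable of finite entropy. For $k\ge0$, the observable $\phi=\gamma^{U,k}$ has finite entropy and refines $\gamma$. So it is $T$-generating and refines $\kappa$. By Theorem \ref{T:ineq},
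\[
f(T)=f(T,\phi)\le F(T,\phi^{T,\rho^2})\le F(U,\gamma^{U,k}).
\]
Taking the infimum over $k$ gives $f(T)\le f(U,\gamma)=f(U)$. The hypotheses are symmetric in $T$ and $U$, so $f(U)\le f(T)$ too.
\end{proof}

\appendix
\section{Open problems}

\begin{enumerate}
\item Bowen and Lin ask whether $f$ is preserved when the cocycles are only in $\mathrm L^p$, for some $p<\infty$. The argument above does not decide this. It uses boundedness to make $\kappa$ finite and to keep the computation in Claim \ref{C:words} within a fixed ball.

\item Theorem \ref{T:ineq} involves only finitely many Shannon entropies. Does it have an equally short proof from the basic entropy inequalities, with no counting?
\end{enumerate}

\begin{thebibliography}{Bow10a}

\bibitem[Aus16]{Aus}
T.~Austin, \emph{Behaviour of entropy under bounded and integrable orbit equivalence}, Geom. Funct. Anal. 26 (2016), 1483--1525.

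\bibitem[Bow10a]{Bo1}
L.~Bowen, \emph{A measure-conjugacy invariant for free group actions}, Ann. of Math. (2) 171 (2010), 1387--1400.

\bibitem[Bow10b]{Bo2}
L.~Bowen, \emph{Non-abelian free group actions: Markov processes, the Abramov--Rohlin formula and Yuzvinskii's formula}, Ergodic Theory Dynam. Systems 30 (2010), 1629--1663.

\bibitem[Bow10c]{Bo3}
L.~Bowen, \emph{The ergodic theory of free group actions: entropy and the $f$-invariant}, Groups Geom. Dyn. 4 (2010), 419--432.

\bibitem[Bow11]{Bo4}
L.~Bowen, \emph{Orbit equivalence, coinduced actions and free products}, Groups Geom. Dyn. 5 (2011), 1--15.

\bibitem[BL22]{BL}
L.~Bowen and Y.~Lin, \emph{Entropy for actions of free groups under bounded orbit-equivalence}, arXiv:2201.05883.

\bibitem[Dye59]{Dye}
H.~A.~Dye, \emph{On groups of measure preserving transformations. I}, Amer. J. Math. 81 (1959), 119--159.

\bibitem[Jos22]{Jos}
M.~Joseph, \emph{Isometric orbit equivalence for probability-measure preserving actions}, arXiv:2203.14598.

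\bibitem[KL21]{KL}
D.~Kerr and H.~Li, \emph{Entropy, Shannon orbit equivalence, and sparse connectivity}, Math. Ann. 380 (2021), 1497--1562.

\end{thebibliography}

\end{document}
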